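# Infinite chromatic gaps beyond $\aleph_\omega$

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The study of compactness for the chromatic number began with the theorem of de Bruijn and Erdős [3]: for finite $k$, a graph is $k$-colorable if all its finite subgraphs are. Erdős and Hajnal [4] showed that this fails badly for countably many colors. For every $n<\omega$, their shift graphs have arbitrarily large chromatic number, although all their subgraphs of size at most $\beth_n$ are countably chromatic. Under GCH this covers every bound below $\aleph_\omega$ on the size of the subgraphs, and they raised the problem of passing $\aleph_\omega$.

Answering a question of Magidor, Shelah [14] passed it with a gap of one cardinal. For every $\kappa$ below the first fixed point of the aleph function, he constructed an uncountably chromatic graph whose subgraphs of size less than $\kappa$ are countably chromatic. These graphs have chromatic number $\aleph_1$. Larger gaps beyond $\aleph_\omega$ have been obtained together with GCH from further hypotheses: from $V=L$ in [13], and from square principles in [12] and [9].

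There are also results in the opposite direction. In the model of Ben-David and Magidor [2], GCH holds, and a graph of size $\aleph_{\omega+1}$ is $\aleph_n$-colorable ($1\le n<\omega$) whenever its subgraphs of size less than $\aleph_\omega$ are [13]. A version of that model for all successors of singular cardinals is given in [7]. The question remained whether GCH alone gives a gap of more than one cardinal beyond $\aleph_\omega$. As far as we know, this was open even for chromatic number $\aleph_2$, with no restriction on the size of the graph.

We show that it gives an infinite gap. *Under GCH, for every $\kappa<\aleph_{\omega_\omega}$ there is a graph of chromatic number $\aleph_\omega$ all of whose subgraphs of size at most $\kappa$ are countably chromatic.* Thus the compactness theorem of [13] cannot be extended to graphs of all sizes, even if its conclusion is weakened to "the chromatic number is less than $\aleph_\omega$". Some bound on $\kappa$ is to be expected, since no such graph exists if $\kappa$ is strongly compact. The result is a special case of a theorem of ZFC, in which $\aleph_0$ is replaced by any infinite $\nu$ and $\aleph_\omega$ by $\beth_\omega(\nu)$.

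In Section 1 we prove three lemmas. The first is the known coloring argument for shift graphs and arc graphs [4], [11]. The second is a consequence of the Milner–Rado theorem [10]. The third is a variant of the proof of the Erdős–Rado theorem by elementary submodels, as presented in [1].

In Section 2 we construct the graphs. A vertex carries an ordinal-valued function, a finite tuple, and a list of names for the entries of such tuples. Along an edge the tuple is shifted, and either the value of the function changes or the new entry receives a name. This makes the small subgraphs easy to color. Requiring the lists to extend one another along edges is a device of Hajnal [6]. For the lower bound we shorten small covering sets by cutting off a final segment, an idea familiar from the theory of regular ultrafilters (see [8]).

**Notation.** ${\rm Chr}(X)$ is the chromatic number of the graph $X$, and $X$ is *$\nu$-colorable* if ${\rm Chr}(X)\le\nu$. The *size* of a graph is the number of its vertices. We put $\beth_0(\nu)=\nu$, $\beth_{n+1}(\nu)=2^{\beth_n(\nu)}$, and $\beth_\omega(\nu)=\sup_n\beth_n(\nu)$. The order type of a set $C$ of ordinals is ${\rm tp}(C)$. We identify $[S]^k$ with the set of increasing $k$-tuples from $S$. The natural sum of ordinals is denoted by $\oplus$; it is commutative, associative, and strictly increasing in each argument. We use the Erdős–Rado theorem [5] in the form $\beth_m(\kappa)^+\to(\kappa^+)^{m+1}_\kappa$, for $\kappa$ infinite and $m<\omega$.

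## 1. Shifts, order types, and tuples

**Lemma 1.** *Let $\nu,\mu,\kappa$ be infinite cardinals.*

(a) *If $|S|\le\beth_m(\nu)$, there is a function $d\colon S^{m+1}\to\nu$ such that $d(\eta_0,\dots,\eta_m)=d(\eta_1,\dots,\eta_{m+1})$ implies $\eta_0=\eta_1$.*

(b) *Suppose that ${\rm Chr}(X)>2^\mu$ and that the subgraphs of $X$ of size at most $\kappa$ are $2^\nu$-colorable. Then there is a graph $X'$, no larger than $X$, such that $\mu<{\rm Chr}(X')\le{\rm Chr}(X)$ and the subgraphs of $X'$ of size at most $\kappa$ are $\nu$-colorable.*

**Proof.** Let $\rho$ be an infinite cardinal. For distinct $A,B\subseteq\rho$, let $\Delta(A,B)$ record the least element of their symmetric difference and whether that element belongs to $A$. Let $\Delta(A,A)$ be one further symbol. Then $\Delta$ takes $\rho$ values, and $\Delta(A,B)=\Delta(B,C)$ implies $A=B$.

(a) We use induction on $m$. For $m=0$ take an injection. If $d$ works for $\rho=\beth_m(\nu)$, then
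$$(\eta_0,\dots,\eta_{m+1})\mapsto d\bigl(\Delta(\eta_0,\eta_1),\dots,\Delta(\eta_m,\eta_{m+1})\bigr)$$
works for the power set of $\rho$.

(b) The vertices of $X'$ are the ordered pairs $(y,z)$ of adjacent vertices of $X$, and $(y,z)$ is joined to every $(z,w)$. The first coordinate is a homomorphism into $X$, so ${\rm Chr}(X')\le{\rm Chr}(X)$. Given a good coloring of $X'$ with $\mu$ colors, assign to $y$ the set of colors of the pairs $(y,z)$. This would be a good coloring of $X$ with $2^\mu$ colors, so ${\rm Chr}(X')>\mu$. Finally, any $\kappa$ pairs involve at most $\kappa$ vertices of $X$. Take a good coloring $g$ of these vertices by subsets of $\nu$, and give $(y,z)$ the color $\Delta(g(y),g(z))$. ∎

For an ordinal $\alpha$, let $\Pi_\alpha$ be the set of all finite ordinal products $\omega_{r_1}\cdot\ldots\cdot\omega_{r_k}$ with $r_1,\dots,r_k\le\alpha$, including the empty product $1$. Notice that $|\Pi_\alpha|\le|\alpha|+\aleph_0$.

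**Lemma 2.** *Let $C$ be a set of ordinals with $|C|\le\aleph_\alpha$. There are sets $C^{(n)}$ and ordinals $\pi_n\in\Pi_\alpha$ $(n<\omega)$ such that $C=\bigcup_n C^{(n)}$, ${\rm tp}(C^{(n)})\le\pi_n$, and, whenever $0<{\rm tp}(C)<\pi\in\Pi_\alpha$, we have $\pi_n<\pi$ for all $n$.*

**Proof.** The theorem of Milner and Rado [10] says that every ordinal below $\omega_{r+1}$ is the union of countably many sets, each of order type at most some finite power of $\omega_r$. This proves the lemma if no member of $\Pi_\alpha$ exceeds ${\rm tp}(C)$. The case $C=\emptyset$ is trivial.

Otherwise, let $\pi$ be the least member of $\Pi_\alpha$ above ${\rm tp}(C)$. As $\pi>1$, we can write $\pi=\sigma\cdot\omega_r$ with $\sigma\in\Pi_\alpha$ and $r\le\alpha$. For some $\beta<\omega_r$, the set $C$ is the union of consecutive intervals $C_\gamma$ $(\gamma<\beta)$ of type at most $\sigma$. Write $\beta=\bigcup_nA_n$, where ${\rm tp}(A_n)\le\sigma_n<\omega_r$ and $\sigma_n\in\Pi_\alpha$. For finite $\beta$ use sets with at most one element, and for infinite $\beta$ use the Milner–Rado theorem. Now put $C^{(n)}=\bigcup\{C_\gamma:\gamma\in A_n\}$ and $\pi_n=\sigma\cdot\sigma_n<\pi$. ∎

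In the next lemma, $\chi$ is a sufficiently large regular cardinal. An elementary submodel of $H(\chi)$ that is closed under $\mu$-sequences contains every ordinal below $\mu^+$.

**Lemma 3.** *Let $\mu$ be infinite, $\lambda>\beth_\omega(\mu)$ regular, $m<\omega$, and $z\in H(\chi)$. There are a model $M\prec H(\chi)$, containing $z$ and closed under $\mu$-sequences, and ordinals $s_0<\dots<s_m<\lambda$ with the following property. For every $c\colon\lambda^{m+1}\to\mu$ in $M$ there is an $a\in M\cap s_0$ such that*
$$c(a,s_0,\dots,s_{m-1})=c(s_0,\dots,s_m).$$

**Proof.** We use induction on $m$, for all $\mu$ and $z$ simultaneously. If $m=0$, take $M$ of size $2^\mu$ and $s_0>\sup(M\cap\lambda)$. As $c(s_0)\in M$, elementarity gives an $a\in M$ with $c(a)=c(s_0)$.

Assume the statement for $m$. Apply it to $\mu_1=2^{2^\mu}$ and the parameter $(z,\lambda,\mu)$, obtaining $M_1$ and $s_1<\dots<s_{m+1}$. We build a continuous increasing chain $\langle N_i:i<(2^\mu)^+\rangle$ of elementary submodels of $M_1$, each of size $2^\mu$, with $z,\lambda,\mu\in N_0$ and with all $\mu$-sequences from $N_i$ in $N_{i+1}$. We also choose $a_i\in N_{i+1}\cap s_1$ such that
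$$e(a_i,s_1,\dots,s_m)=e(s_1,\dots,s_{m+1})\quad\text{for every } e\colon\lambda^{m+1}\to\mu\text{ in }N_i.\tag{1}$$
This is possible because $N_i\in M_1$, so these functions $e$ are coded by a single function $\lambda^{m+1}\to\mu_1$ that belongs to $M_1$.

We claim that some $i$ of cofinality $\mu^+$ has the following property: for every $c\colon\lambda^{m+2}\to\mu$ in $N_i$ there is a $j<i$ with
$$c(a_j,s_1,\dots,s_{m+1})=c(a_i,s_1,\dots,s_{m+1}).\tag{2}$$
Otherwise choose a counterexample $c_i\in N_i$ for each $i$ of cofinality $\mu^+$. By continuity of the chain and the pressing down lemma, the same function $c$ is chosen for $(2^\mu)^+$ values of $i$. For these $i$ the values $c(a_i,s_1,\dots,s_{m+1})$ are pairwise distinct, which is impossible.

Fix such an $i$, and put $M=N_i$ and $s_0=a_i$. Then $M$ is closed under $\mu$-sequences. Given $c\in M$, let $a=a_j\in M$ be as in (2). Applying (1) to $e=c(a,\cdot)$, and then (2), we get
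$$c(a,s_0,s_1,\dots,s_m)=c(a,s_1,\dots,s_{m+1})=c(s_0,s_1,\dots,s_{m+1}).$$
Finally, apply (1) to the function that tells whether the first coordinate exceeds $a$. Since $a<s_1$, it gives $a<s_0$. ∎

## 2. The graphs

**Theorem 1.** *Let $\nu$ be an infinite cardinal, $\alpha<\nu^+$, and $\nu\le\mu<\beth_\omega(\nu)$. There is a graph $X$ of size at most $\beth_{\mu^++2}$ such that ${\rm Chr}(X)=\mu^+$ and every subgraph of $X$ of size at most $\aleph_\alpha$ is $\nu$-colorable.*

**Proof.** Fix $m\ge1$ with $\mu^+\le\beth_m(\nu)$, and put $\lambda=\beth_\omega(\mu)^+$. Define a continuous increasing sequence of cardinals $\langle\theta_\xi:\xi<\mu^+\rangle$ by
$$\theta_0=2^\lambda,\qquad\theta_{\xi+1}=\beth_m(\theta_\xi)^+.$$
Its supremum is $\theta=\beth_{\mu^+}$. Let $I=[\theta]^{\le\aleph_\alpha}$. Write $\Pi=\Pi_\alpha$, and let $\Sigma$ be the set of natural sums of $m+1$ members of $\Pi\cup\{0\}$. Then $|\Sigma|\le\nu$.

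A *list* is a sequence $B=\langle b_\eta:\eta<\delta\rangle$, where $\delta<\mu^+$ and $b_\eta\colon I\to\lambda$. We say that $B$ *names* the ordinal $\ell$ *at* $x\in I$ if $b_\eta(x)=\ell$ for some $\eta<\delta$.

The vertices of $X$ are the quadruples $(\xi,B,s,f)$, where $\xi<\mu^+$, $B$ is a list, $s=(s_0,\dots,s_m)\in[\lambda]^{m+1}$, and $f\colon I\to\Sigma$. For $\xi'<\xi$, we join $(\xi,B,s,f)$ and $(\xi',B',s',f')$ if the following hold.

(i) $B$ is an initial segment of $B'$.

(ii) $s'_j=s_{j+1}$ for $j<m$.

(iii) There is a finite $F\subseteq\theta$ such that, whenever $F\subseteq x\in I$, either $f'(x)\ne f(x)$ or $B'$ names $s'_m$ at $x$.

There are no other edges. The size of $X$ is at most $2^{2^\theta}$, and the first coordinate shows that ${\rm Chr}(X)\le\mu^+$.

**Claim 1.** *Every subgraph of $X$ of size at most $\aleph_\alpha$ is $\nu$-colorable.*

**Proof.** The subgraph has at most $\aleph_\alpha$ edges, so a single $x\in I$ includes a witness $F$ to (iii) for each of them. Let $d\colon(\mu^+)^{m+1}\to\nu$ be as in Lemma 1(a).

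Given a vertex $(\xi,B,s,f)$, let $J$ be the set of those $j\le m$ for which $B$ names $s_j$ at $x$. For $j\in J$, let $\eta_j$ be the least $\eta$ with $b_\eta(x)=s_j$. The color of the vertex consists of $f(x)$, of $J$, and, if $J=\{0,\dots,m\}$, of $d(\eta_0,\dots,\eta_m)$. There are at most $\nu$ colors.

Suppose that two adjacent vertices, written as in (i)–(iii), have the same color. Since $f'(x)=f(x)$, the list $B'$ names $s'_m$ at $x$. So $m$ belongs to their common set $J$. If $0<j\in J$, then $B$ names $s_j$ at $x$. By (i) and (ii), $B'$ then names $s'_{j-1}$, with the same least index. Hence $j-1\in J$ and $\eta'_{j-1}=\eta_j$. It follows that $J=\{0,\dots,m\}$ and
$$d(\eta_0,\dots,\eta_m)=d(\eta_1,\dots,\eta_m,\eta'_m).$$
Thus $\eta_0=\eta_1$, and so $s_0=s_1$, a contradiction. ∎

For the rest of the proof, let $\Psi$ be any coloring of the vertices of $X$ with $\mu$ colors. We shall find a monochromatic edge.

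A *cover* is a function $C\colon I\to I$. Fix a decomposition as in Lemma 2 for each member of $I$, and let $C^{(n)}$ be the cover $x\mapsto C(x)^{(n)}$. A *family* is a set of at most $\mu$ covers that contains all the covers $x\mapsto x^{(n)}$ $(n<\omega)$. For a family $P$, an ordinal $\gamma<\theta$, and $x\in I$, put
$$o(P,\gamma,x)=\min\{\pi\in\Pi:\ \gamma\in C(x)\text{ and }{\rm tp}(C(x))\le\pi\text{ for some }C\in P\}.$$
If there is no such $\pi$, let the value be $0$. This cannot happen when $\gamma\in x$.

A *position* is a pair $p=(B,\langle P_\ell:\ell<\lambda\rangle)$, where $B$ is a list and each $P_\ell$ is a family. A position $(B',\langle P'_\ell:\ell<\lambda\rangle)$ *extends* $p$ if $B$ is an initial segment of $B'$ and $P_\ell\subseteq P'_\ell$ for all $\ell$. The coordinatewise union of an increasing chain of at most $\mu$ positions is again a position.

For a position $p$ as above, $\xi<\mu^+$, $s\in[\lambda]^{m+1}$ and $t\in[\theta]^{m+1}$, define the vertex
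$$v(p,\xi,s,t)=(\xi,B,s,f),\qquad\text{where}\quad f(x)=\bigoplus_{j\le m}o(P_{s_j},t_j,x).$$
For fixed $p$ and $\xi$, color each $t\in[\theta_{\xi+1}]^{m+1}$ by the function $s\mapsto\Psi(v(p,\xi,s,t))$. There are at most $2^\lambda\le\theta_\xi$ such functions. By the Erdős–Rado theorem we can choose a set $T_{p,\xi}\subseteq\theta_{\xi+1}$ of order type $\theta_\xi^+$ and a function $c_{p,\xi}\colon[\lambda]^{m+1}\to\mu$ such that
$$\Psi(v(p,\xi,s,t))=c_{p,\xi}(s)\qquad\bigl(s\in[\lambda]^{m+1},\ t\in[T_{p,\xi}]^{m+1}\bigr).\tag{3}$$
Give $c_{p,\xi}$ the value $0$ on the tuples that are not increasing.

Apply Lemma 3 with a parameter $z$ that codes all the objects fixed so far, including the map $(p,\xi)\mapsto(T_{p,\xi},c_{p,\xi})$. From now on, $M$ and $s=(s_0,\dots,s_m)$ are the model and the tuple that it provides.

**Claim 2.** *There are $\xi<\zeta<\mu^+$ and a position $p\in M$ such that every extension of $p$ in $M$ has a further extension $q\in M$ with $c_{q,\xi}(s)=c_{p,\zeta}(s)$.*

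**Proof.** In this proof all positions belong to $M$. As $M$ is closed under $\mu$-sequences, it contains the union of any increasing chain of at most $\mu$ of them. Call a color $i<\mu$ *$\xi$-dense above $p$* if every extension of $p$ has an extension $q$ with $c_{q,\xi}(s)=i$.

For each $\xi$, every position has an extension above which some color is $\xi$-dense. Otherwise we could build an increasing chain $\langle r_i:i<\mu\rangle$ such that no extension $q$ of $r_i$ has $c_{q,\xi}(s)=i$. For the union $r$ of this chain, $c_{r,\xi}(s)$ could then have no value.

We can therefore choose an increasing chain $\langle p_\xi:\xi<\mu^+\rangle$ and colors $i_\xi$ such that $i_\xi$ is $\xi$-dense above $p_\xi$. By extending once more at each step, we also arrange that $c_{p_\xi,\xi}(s)=i_\xi$. Take $\xi<\zeta$ with $i_\xi=i_\zeta$, and let $p=p_\zeta$. ∎

Fix such $\xi$, $\zeta$ and $p=(B,\langle P_\ell:\ell<\lambda\rangle)$, and put $i=c_{p,\zeta}(s)$. Since $c_{p,\zeta}\in M$, Lemma 3 gives an $a\in M\cap s_0$ with
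$$c_{p,\zeta}(a,s_0,\dots,s_{m-1})=i.\tag{4}$$

Let $\tau=\theta_{\xi+1}$, and let $h$ be the increasing enumeration of $T_{p,\zeta}$. As $\tau\cdot(\lambda+1)<\theta_\zeta^+$, we can define increasing maps $h_\ell\colon\tau\to T_{p,\zeta}$ by
$$h_\ell(\gamma)=h(\tau\cdot\ell+\gamma)\qquad(\ell\le\lambda).$$
We call the range of $h_\ell$ the *$\ell$-th block*. For a cover $C$, let $h_\ell^{-1}C$ be the cover $x\mapsto h_\ell^{-1}[C(x)]$. Let $b_C(x)$ be the largest $\ell<\lambda$ such that $C(x)$ meets the $\ell$-th block, if there is a largest one, and $0$ otherwise.

Extend $p$ to a position $p^*$ as follows. Append the functions $b_C$ $(C\in P_a)$ to the list $B$. For each $\ell<\lambda$, add to $P_\ell$ the covers
$$h_\lambda^{-1}C\quad(C\in P_\ell)\qquad\text{and}\qquad(h_\ell^{-1}C)^{(n)}\quad(C\in P_a,\ n<\omega).$$
This construction uses only $z,p,\xi,\zeta$ and $a$, so it can be carried out in $M$. By Claim 2, $p^*$ has an extension $q=(B',\langle Q_\ell:\ell<\lambda\rangle)$ with
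$$c_{q,\xi}(s)=i.\tag{5}$$

Choose any $t'\in[T_{q,\xi}]^{m+1}$. Its entries are below $\tau$, so we can put
$$t_0=h_{s_m}(t'_m),\qquad t_{j+1}=h_\lambda(t'_j)\quad(j<m).$$
Since $s_m<\lambda$, the tuple $t$ is increasing, and its entries lie in $T_{p,\zeta}$. Consider the vertices
$$u=v\bigl(p,\zeta,(a,s_0,\dots,s_{m-1}),t\bigr),\qquad w=v(q,\xi,s,t').$$
By (3), (4) and (5), $\Psi(u)=\Psi(w)=i$.

**Claim 3.** *The vertices $u$ and $w$ are adjacent.*

**Proof.** We have $\xi<\zeta$, and conditions (i) and (ii) are clear. We verify (iii) with $F=\{t_0,\dots,t_m\}$. Let $F\subseteq x\in I$. The last coordinates $f$ of $u$ and $f'$ of $w$ satisfy
$$f(x)=o(P_a,t_0,x)\oplus\bigoplus_{j<m}o(P_{s_j},t_{j+1},x),$$
$$f'(x)=o(Q_{s_m},t'_m,x)\oplus\bigoplus_{j<m}o(Q_{s_j},t'_j,x).$$
Since $F\subseteq x$, each term in the first sum is witnessed by a cover.

Let $j<m$, and let $C\in P_{s_j}$ witness $o(P_{s_j},t_{j+1},x)$. The cover $h_\lambda^{-1}C$ belongs to $Q_{s_j}$. Its value at $x$ contains $t'_j$ and has order type at most ${\rm tp}(C(x))$. Hence
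$$o(Q_{s_j},t'_j,x)\le o(P_{s_j},t_{j+1},x)\qquad(j<m).\tag{6}$$

Now let $C\in P_a$ witness $\pi=o(P_a,t_0,x)$. The set $C(x)$ meets the $s_m$-th block, as it contains $t_0$. If it meets no later block, then $b_C(x)=s_m$. In that case $B'$ names $s_m$ at $x$, as required.

If $C(x)$ meets a later block, then $D=h_{s_m}^{-1}[C(x)]$ is isomorphic to a subset of a proper initial segment of $C(x)$. Also $t'_m\in D$, so
$$0<{\rm tp}(D)<{\rm tp}(C(x))\le\pi.$$
Take $n$ with $t'_m\in D^{(n)}$. By Lemma 2, ${\rm tp}(D^{(n)})$ is at most some member of $\Pi$ smaller than $\pi$. Since $(h_{s_m}^{-1}C)^{(n)}\in Q_{s_m}$, we get
$$o(Q_{s_m},t'_m,x)<o(P_a,t_0,x).$$
Together with (6), this gives $f'(x)<f(x)$. ∎

So $\Psi$ is not a good coloring. Hence ${\rm Chr}(X)=\mu^+$, and Theorem 1 is proved. ∎

Combining Theorem 1 with Lemma 1(b), we obtain the main result.

**Theorem 2.** *Let $\nu$ be an infinite cardinal and $\alpha<\beth_\omega(\nu)$. There is a graph of chromatic number $\beth_\omega(\nu)$ and size at most $\beth_{\beth_\omega(\nu)}$, all of whose subgraphs of size at most $\aleph_\alpha$ are $\nu$-colorable.*

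**Proof.** Choose $n$ with $\alpha<\beth_n(\nu)^+$. For each $k<\omega$, apply Theorem 1 with $\beth_n(\nu)$ in place of $\nu$ and with $\mu=\beth_{n+k}(\nu)$. Then apply Lemma 1(b) $n$ times. We obtain a graph $X_k$ with
$$\beth_k(\nu)<{\rm Chr}(X_k)\le\beth_{n+k}(\nu)^+,$$
whose subgraphs of size at most $\aleph_\alpha$ are $\nu$-colorable. The disjoint union of the graphs $X_k$ is as required. ∎

For $\nu=\aleph_0$, Theorems 1 and 2 give the following.

**Corollary.** (GCH)

(a) *If $\kappa<\aleph_{\omega_1}$ and $1\le n<\omega$, there is a graph of chromatic number $\aleph_n$ and size at most $\aleph_{\omega_n+2}$ whose subgraphs of size at most $\kappa$ are countably chromatic.*

(b) *If $\kappa<\aleph_{\omega_\omega}$, there is a graph of chromatic number $\aleph_\omega$ and size at most $\aleph_{\omega_\omega}$ whose subgraphs of size at most $\kappa$ are countably chromatic.*

**Remark.** The two upper bounds in the hypothesis of Theorem 1 are needed only in Claim 1. The bound on $\alpha$ gives $|\Sigma|\le\nu$, and the bound on $\mu$ lets Lemma 1(a) handle the indices of a list. We do not know whether, under GCH, the chromatic number in part (b) of the Corollary can be made arbitrarily large, or whether $\aleph_{\omega_\omega}$ can be raised to the first fixed point of the aleph function.
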